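\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,latexsym,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cH}{{\mathcal{H}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Wachspress Coordinates of Maximum Entropy]{Polytopes whose Wachspress Coordinates have Maximum Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52B11; Secondary 65D17, 14M25}

\keywords{Wachspress coordinates, Gibbs coordinates, Characteristic function of a cone, Nakajima polytope}

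\begin{abstract}
Let $P$ be a convex polytope of any dimension, not assumed to be simple or rational. We determine when the Wachspress coordinates of $P$ coincide with its Gibbs, or maximum entropy, coordinates. This happens exactly when $P$ is obtained from a point by repeatedly taking the region under the graph of an affine function whose values at the vertices are $0$ or $1$. The simple polytopes with this property are the products of simplices, and from dimension three on there are other examples.
\end{abstract}

\maketitle

\section{introduction}
Let $P\subset \Rbb^n$ be an $n$-dimensional convex polytope with vertex set $V$. A system of barycentric coordinates assigns to each interior point $p$ positive numbers $w_v(p)$, $v\in V$, such that
\begin{equation}\label{bary}
\sum_{v\in V} w_v(p)=1,\qquad \sum_{v\in V} w_v(p)\,v=p.
\end{equation}
Two such systems are available on every polytope. The \emph{Wachspress coordinates} $w_v$ are rational functions, introduced for polygons in \cite{Wac} and for all polytopes by Warren \cite{War}. The \emph{Gibbs coordinates} $g_v$ form the solution of \eqref{bary} with the largest entropy \cite{Suk}, and they are usually not rational. Romanowska, Smith and Zamojska-Dzienio \cite{RSZ} compared the two systems, and found that they agree on some polytopes and differ on others. This leaves the following question:

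\begin{question}\label{q}
For which polytopes $P$ does the identity
\begin{equation}\label{formula}
w_v=g_v\qquad (v\in V)
\end{equation}
hold on the interior of $P$?
\end{question}

The earlier results closest to this question are as follows.
\begin{itemize}
\item Identity \eqref{formula} holds for products of simplices, and it fails for some quadrilaterals \cite{RSZ}.
\item If $V$ is a set of lattice points, \eqref{formula} forces the associated toric patch to have rational linear precision in the sense of Garcia-Puente and Sottile \cite{GS}. Such patches were classified in dimension two by Graf von Bothmer, Ranestad and Sottile \cite{BRS}.
\item Clarke and Cox \cite{CC} studied the analogous comparison for Krasauskas' toric B\'ezier functions in place of the Wachspress coordinates. There the expected answer consists of the products of dilated simplices.
\end{itemize}

To state our answer we need one construction. Let $P'$ be a polytope, and let $s$ be a nonzero affine function on $P'$ whose value at each vertex is $0$ or $1$. Put
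\begin{equation*}
W(P',s)=\{(x,y)\in P'\times\Rbb \ | \ 0\le y\le s(x)\}.
\end{equation*}
A \emph{binary tower} is a polytope obtained from a point by applying this operation finitely many times. The binary towers are the Nakajima polytopes \cite{Nak}, \cite{DHZ} whose defining functions take only the values $0$ and $1$ at the vertices.

Our main result also allows a prior distribution in the definition of the Gibbs coordinates.

\begin{theorem}\label{main}
For a convex polytope $P$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Identity \eqref{formula} holds on the interior of $P$.
\item On some nonempty open subset of the interior of $P$, the Wachspress coordinates equal the Gibbs coordinates relative to some constant positive prior $(c_v)_{v\in V}$.
\item $P$ is affinely isomorphic to a binary tower.
\end{enumerate}
A simple polytope satisfies these conditions if and only if it is affinely isomorphic to a product of simplices.
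\end{theorem}

In the plane the theorem gives the triangles and the parallelograms. In dimension three it gives the tetrahedra, the triangular prisms, the parallelepipeds and the pyramids over parallelograms, the last of which are not products. In higher dimensions the class is much richer. For instance, the stable set polytope of a graph satisfies \eqref{formula} if and only if the graph is chordal (Example \ref{chordal}).

The proof uses only standard facts about polytopes, but three of its ideas have antecedents. The residue computation in Proposition \ref{horn} is an elementary form of the Horn uniformization of Kapranov \cite{Kap} and Huh \cite{Huh}. The edge scalings in Proposition \ref{balanced} come from the theory of Minkowski summands \cite{She}. The systems of relations in \S\ref{trees} resemble those which describe toric complete intersections \cite{Nak}, \cite{FMS}.

In \S\ref{char} we express the Wachspress coordinates through characteristic functions of cones, and show that (b) forces the characteristic function of the cone over $P$ to be a product of powers of linear forms. In \S\ref{trees} we use this factorization to attach a tree to each vertex of $P$. A longest path in these trees locates the top floor of the tower. The theorem is assembled in \S\ref{proof}.

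\section{Wachspress coordinates as ratios of characteristic functions}\label{char}

By a \emph{cone} we mean a polyhedral cone $C$ which contains no line and spans its ambient real vector space $L$. Its \emph{characteristic function} \cite{Vin} is
\begin{equation*}
\varphi_C(x)=\int_{C^\vee}e^{-\xi(x)}\,d\xi ,\qquad x\in \operatorname{int}C,
\end{equation*}
where $C^\vee\subset L^*$ is the dual cone. It depends on the choice of Lebesgue measure only through a positive constant. We write $\doteq$ for equality up to a nonzero constant factor, and we put $\varphi_C=1$ if $L=0$.

A face $G$ of $C$ is a cone in $\Span G$, and the image $C/G$ of $C$ in $L/\Span G$ is again a cone. The faces of $C/G$ are the images of the faces of $C$ containing $G$.

\begin{prop}\label{basic}
Let $C$ be a cone of dimension $r$, and choose a linear form $\ell_F$ defining each facet $F$.
\begin{enumerate}[label=\textup{(\roman*)}]
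\item The function $\varphi_C$ is rational and homogeneous of degree $-r$, and $\varphi_C\prod_F\ell_F$ is a polynomial.
\item Let $G$ be a face. As functions of $x\in\operatorname{int}C$ and of $y$ in the relative interior of $G$,
\begin{equation*}
\lim_{t\to\infty}t^{\dim G}\varphi_C(x+ty)\doteq\varphi_{C/G}(x)\,\varphi_G(y).
\end{equation*}
\item The function $\varphi_C$ has a simple pole along each hyperplane $\ell_F=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Triangulate $C^\vee$ without adding rays. The simplicial cone spanned by $\ell_{F_1},\dots,\ell_{F_r}$ contributes a constant multiple of $1/(\ell_{F_1}\cdots\ell_{F_r})$.

(ii) Choose a complement of $G^\perp$ in $L^*$ and identify it with $(\Span G)^*$. Write $\xi=\eta+\zeta/t$, with $\eta\in G^\perp$ and $\zeta$ in the complement. Then $t^{\dim G}\varphi_C(x+ty)$ is the integral of $e^{-\xi(x)-\zeta(y)}\,d\eta\,d\zeta$ over the region where $\xi\in C^\vee$. On this region $\zeta\in G^\vee$, and
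\begin{equation*}
\xi(x)+\zeta(y)\ge\delta(|\eta|+|\zeta|)
\end{equation*}
for some $\delta>0$ independent of $t$. Testing $\xi$ on the rays of $C$, we see that the indicator function of the region converges almost everywhere to that of $(C^\vee\cap G^\perp)\times G^\vee$. Since $C^\vee\cap G^\perp=(C/G)^\vee$, the claim follows by dominated convergence.

(iii) Take $G=F$ in (ii). By homogeneity, $\varepsilon\,\varphi_C(y+\varepsilon x)$ has a nonzero limit as $\varepsilon\to0^+$. No facet form other than $\ell_F$ vanishes at $y$, so the claim follows from (i).
\end{proof}

Now let $P\subset\Rbb^n$ be as in the introduction. For $v\in V$, let $T_v$ be the cone generated by $P-v$. Its dual $T_v^\vee$ consists of the linear forms whose minimum on $P$ is attained at $v$. Using the same Lebesgue measure for all vertices, put
\begin{equation*}
\omega_v(p)=\varphi_{T_v}(p-v),\qquad
\omega_P(p)=\sum_{v\in V}\omega_v(p)=\int_{(\Rbb^n)^*}\exp\Big(\min_{v\in V}\xi(v-p)\Big)\,d\xi .
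\end{equation*}

\begin{defin}[\cite{War}, \cite{JSWD}]
The Wachspress coordinates of $P$ are the functions $w_v=\omega_v/\omega_P$.
\end{defin}

This is the usual definition by polar duality: $\omega_v(p)/n!$ is the volume of the pyramid with apex $0$ over the facet of the polar of $P-p$ which corresponds to $v$. The gradient with respect to $\xi$ of the last integrand has integral zero. Hence $\sum_v\omega_v(p)(v-p)=0$, and \eqref{bary} holds.

Identify $\Rbb^n$ with the hyperplane $x_0=1$ of $\Rbb^{n+1}$, and let $C$ be the cone over $P$. Affine functions on $\Rbb^n$ then become linear forms on $\Rbb^{n+1}$. Integrating first over the constant term of an element of $C^\vee$, we find that $\omega_P$ is the restriction of $\varphi_C$ to $x_0=1$.

\begin{prop}\label{product}
If $P$ is a product of $m$ polytopes of positive dimension, then $\varphi_C$ vanishes to order at least $m-1$ along $x_0=0$.
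\end{prop}

\begin{proof}
Write $P=P_1\times\dots\times P_m$, and let $C_i$ be the cone over $P_i$. The integral formula gives $\omega_P=\prod_i\omega_{P_i}$. Comparing degrees of homogeneity, we get
\begin{equation*}
\varphi_C(x_0,x^{(1)},\dots,x^{(m)})=x_0^{m-1}\prod_i\varphi_{C_i}(x_0,x^{(i)}).
\end{equation*}
Since $\dim P_i>0$, the form $x_0$ does not define a facet of $C_i$. So $\varphi_{C_i}$ has no pole along $x_0=0$.
\end{proof}

Given positive constants $c_v$, the Gibbs coordinates of $p$ relative to the prior $(c_v)$ form the solution $(g_v)$ of \eqref{bary} which minimizes $\sum_v g_v\log(g_v/c_v)$. The ordinary Gibbs coordinates correspond to $c_v=1$. By strict convexity and Lagrange multipliers, a positive solution of \eqref{bary} is the Gibbs solution if and only if
\begin{equation}\label{gibbs}
v\longmapsto\log(g_v/c_v)\quad\text{is the restriction to $V$ of an affine function.}
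\end{equation}

\begin{defin}
Let $C$ be a cone, and let $V$ consist of one generator of each of its rays. A nonzero linear form is \emph{binary} if it takes only the values $0$ and $1$ on $V$. We call $C$, with these generators, \emph{split} if
\begin{equation}\label{split}
\varphi_C\doteq\prod_{\ell}\ell^{-a(\ell)}
\end{equation}
for some integers $a(\ell)$, where $\ell$ runs over the binary forms.
\end{defin}

There are finitely many binary forms, and no two of them are proportional. The exponents $a(\ell)$ are therefore well defined.

\begin{prop}\label{horn}
If $P$ satisfies condition \textup{(b)} of Theorem \ref{main}, then the cone over $P$, with the vertices of $P$ as generators, is split.
\end{prop}

\begin{proof}
Let $f$ run over the irreducible complex polynomials, taken up to scalars, along which $\omega_P$ or some $\omega_v$ has a zero or a pole. Put $m_f(v)=\ord_f\omega_v$ and $b_f=\ord_f\omega_P$. We use the following remark twice:
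\begin{equation}\label{residue}
\text{if }\ \sum_f u_f\,\frac{df}{f}=0\ \text{ for polynomials } u_f,\ \text{ then each } f \text{ divides } u_f .
\end{equation}
Indeed, clearing denominators shows that $f$ divides $u_f\,\partial f/\partial x_i$ for every $i$, and $f$ does not divide a nonzero partial derivative of itself.

Let $\sum_v\lambda_v v=0$, $\sum_v\lambda_v=0$ be an affine dependence. By \eqref{gibbs}, the function $\sum_v\lambda_v\log\omega_v$ is constant on an open set. Its differential is a rational form, so it vanishes identically. Then \eqref{residue} gives $\sum_v\lambda_vm_f(v)=0$. Hence each $m_f$ extends to an affine function on $\Rbb^n$. Using \eqref{bary}, we now obtain
\begin{equation*}
0=\sum_v dw_v=\sum_v w_v\sum_f\big(m_f(v)-b_f\big)\frac{df}{f}=\sum_f\big(m_f(p)-b_f\big)\frac{df}{f}.
\end{equation*}
By \eqref{residue} again, $f$ divides $m_f-b_f$.

The function $\omega_v$ is homogeneous in $p-v$. So if $m_f(v)\neq0$, then $f$ is a homogeneous polynomial in $p-v$, and in particular $f(v)=0$.

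We claim that $m_f$ is not constant. Otherwise $m_f=b_f$, and this constant is nonzero by the choice of $f$. Euler's identity $(p-v)\cdot\nabla f=(\deg f)f$ then holds for every vertex $v$. Subtracting, we get $(v-v')\cdot\nabla f=0$ for all $v,v'\in V$. This makes $f$ constant, which is absurd.

Thus $f$ is a constant multiple of $m_f-b_f$, and at each vertex either $m_f(v)=0$ or $m_f(v)=b_f$. As $m_f$ is not constant, $b_f\ne0$. Therefore $f$ is proportional to $1-m_f/b_f$, which is binary. So $\omega_P$ is a constant times a product of integer powers of binary forms. The same holds for its homogenization $\varphi_C$, because $x_0$ is binary.
\end{proof}

\section{The trees attached to the vertices of a split cone}\label{trees}

Throughout this section $C\subset L$ is a split cone of dimension $r\ge1$ with generators $V$. By Proposition \ref{basic}, every facet is defined by a binary form, and these forms have exponent $a(\ell)=1$. We denote the set of them by $\cF$. Every other binary form $h$ has $a(h)\le 0$. We put $k_h=-a(h)$, and let $\cH$ be the set of binary forms with $k_h>0$. Thus
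\begin{equation*}
\varphi_C\doteq\prod_{h\in\cH}h^{k_h}\Big/\prod_{\ell\in\cF}\ell ,
\end{equation*}
and comparing degrees gives
\begin{equation}\label{count}
|\cF|-r=\sum_{h\in\cH}k_h .
\end{equation}

\begin{prop}\label{heredity}
The linear form
\begin{equation}\label{height}
\sigma=\sum_{\ell\in\cF}\ell-\sum_{h\in\cH}k_hh
\end{equation}
equals $1$ on $V$. For each face $G$, the cones $G$ and $C/G$ are split, and
\begin{equation}\label{quotient}
\varphi_{C/G}\doteq\prod_{\ell|_G=0}\ell^{-a(\ell)} .
\end{equation}
Here $G$ has the generators $V\cap G$, and each ray of $C/G$ is given a generator which is the image of an element of $V$.
\end{prop}

\begin{proof}
A binary form is nonnegative on $C$. So it either vanishes on $G$ or is positive on the relative interior of $G$. Insert \eqref{split} in Proposition \ref{basic}(ii). Since the limit is finite and nonzero, we get
\begin{equation*}
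\sum_{\ell|_G\ne0}a(\ell)=\dim G,\qquad \varphi_G\doteq\prod_{\ell|_G\ne0}(\ell|_G)^{-a(\ell)},
\end{equation*}
together with \eqref{quotient}. When $G$ is the ray through $v\in V$, the first equality reads $\sigma(v)=1$. The forms in the two products are binary for the indicated generators.
\end{proof}

It follows that $V$ is the vertex set of the polytope $P=C\cap\{\sigma=1\}$. For a face $G\ne C$, let $\sigma_G$ be the form \eqref{height} of the split cone $C/G$, and put
\begin{equation*}
Q_G=(C/G)\cap\{\sigma_G=1\},\qquad \cF_G=\{\ell\in\cF\ | \ \ell|_G=0\}.
\end{equation*}
The vertices of $Q_G$ are the generators of $C/G$, and its facets are defined by the forms in $\cF_G$.

We next attach linear relations to each $h\in\cH$. Let $G=C\cap\{h=0\}$. On $C/G$ the form $h$ is binary and positive on every ray, so $h=\sigma_G$. The polytope $Q_G$ is not a point, because $h\notin\cF$. Fix an affine isomorphism
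\begin{equation}\label{factors}
Q_G\cong Q_1\times\dots\times Q_{m_h}
\end{equation}
in which each $Q_i$ has positive dimension and is \emph{indecomposable}, that is, not a product of two polytopes of positive dimension. Proposition \ref{product} and \eqref{quotient} give
\begin{equation}\label{atmost}
m_h-1\le k_h .
\end{equation}

Each form in $\cF_G$ belongs to exactly one factor $Q_i$, of which it defines a facet. Let $u$ be a nonzero affine function on $Q_i$ with values $0$ or $1$ at the vertices. Some facet of $Q_i$ contains the proper, possibly empty, face $\{u=0\}$. If $\ell$ is the form of this facet, then $u-\ell$ again has values $0$ or $1$ at the vertices, and it has smaller support. By induction, $u$ is a sum of distinct facet forms of $Q_i$. Applying this to $u=1$ on each factor, we obtain pairwise disjoint sets
\begin{equation*}
B_{h,1},\dots,B_{h,m_h}\subset\cF\qquad\text{with}\qquad\sum_{\ell\in B_{h,i}}\ell=h .
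\end{equation*}
We fix such sets and call them the \emph{blocks} of $h$. Each block has at least two elements, since $h\notin\cF$.

\begin{example}
Let $P$ be the pyramid $0\le x\le z$, $0\le y\le z$, $z\le1$. Then
\begin{equation*}
\omega_P=\frac{z}{x(z-x)\,y(z-y)\,(1-z)} .
\end{equation*}
Here $\cH=\{z\}$ and $k_z=1$. The form $z$ vanishes at the apex, whose vertex figure is a square. The blocks of $z$ are $\{x,z-x\}$ and $\{y,z-y\}$.
\end{example}

Call a vector $b\in\Rbb^{\cF}$ \emph{balanced} if, for every $h\in\cH$, the sum $\sum_{\ell\in B_{h,i}}b_\ell$ does not depend on $i$. The next result says that the blocks account for all linear relations among the facet forms.

\begin{prop}\label{balanced}
A vector $b\in\Rbb^\cF$ is balanced if and only if there is $x\in L$ with $b_\ell=\ell(x)$ for all $\ell\in\cF$. Moreover, every $h\in\cH$ has exactly $k_h+1$ blocks.
\end{prop}

\begin{proof}
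The vectors $(\ell(x))_{\ell\in\cF}$ are clearly balanced. Conversely, let $b$ be balanced. We prove by induction on the codimension of a face $G$ that there is $x$ with $b_\ell=\ell(x)$ for all $\ell\in\cF_G$. The case $G=\{0\}$ is the assertion we want. Codimensions $0$ and $1$ are trivial, so assume that $Q=Q_G$ has positive dimension, and work in $L/\Span G$.

Each vertex $q$ of $Q$ corresponds to a face of $C$ which strictly contains $G$. By induction there is a vector $z_q$ such that $\ell(z_q)=b_\ell$ for all $\ell\in\cF_G$ with $\ell(q)=0$. After adding a multiple of $q$ we may assume $\sigma_G(z_q)=0$. Let $qq'$ be an edge of $Q$. The vector $z_q-z_{q'}$ is killed by $\sigma_G$ and by every facet form vanishing on this edge. Hence
\begin{equation*}
z_q-z_{q'}=\lambda_{qq'}(q-q')
\end{equation*}
for a real number $\lambda_{qq'}$, which we call the label of the edge.

Fix $\ell\in\cF_G$. Every vertex of $Q$ lies in one of the two nonempty faces $Q\cap\{\ell=0\}$ and $Q\cap\{\ell=1\}$. The graphs of these faces are connected, so $q\mapsto\ell(z_q)$ is constant on the vertices of each. Thus there is a number $\lambda_\ell$ with
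\begin{equation}\label{label}
\ell(z_q)=b_\ell+\lambda_\ell\,\ell(q)\qquad\text{for all vertices } q .
\end{equation}
In particular $\lambda_{qq'}=\lambda_\ell$ for every edge with $\ell(q)\ne\ell(q')$.

Write $Q\cong Q_1\times\dots\times Q_m$ with indecomposable factors of positive dimension. If $m\ge2$, then Proposition \ref{product} and \eqref{quotient} show that $\sigma_G$ is one of the forms $h\in\cH$ vanishing on $G$. As $\sigma_G$ is positive on the rays of $C/G$, we then have $G=C\cap\{h=0\}$. In this case we take the decomposition to be \eqref{factors}.

We claim that $\lambda_\ell$ depends only on the factor to which $\ell$ belongs. Let $E$ be the space of directions of $Q_i$. It is spanned by the edges of $Q$ parallel to it. Let $E_\lambda$ be the span of those among these edges which have label $\lambda$. A facet form $\ell$ of $Q_i$ vanishes on $E_\lambda$ for $\lambda\neq\lambda_\ell$, and therefore it does not vanish on $E_{\lambda_\ell}$. The facet forms of $Q_i$ have no common zero in $E\smallsetminus\{0\}$, so the sum $E=\sum_\lambda E_\lambda$ is direct. Each inequality defining $Q_i$ involves only one summand, so $Q_i$ is a product of polytopes in the nonzero summands. Since $Q_i$ is indecomposable, there is only one such summand. This proves the claim, and we write $\lambda_i$ for the common value of $\lambda_\ell$ on the $i$-th factor.

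If $m\ge2$, sum \eqref{label} over the block $B_{h,i}$. Since $h(z_q)=0$ and $h(q)=1$, we find
\begin{equation*}
\lambda_i=-\sum_{\ell\in B_{h,i}}b_\ell ,
\end{equation*}
which is independent of $i$ because $b$ is balanced. So for any $m$, all the $\lambda_\ell$ equal one number $\lambda$. By \eqref{label}, the vector $x=z_q-\lambda q$ completes the induction.

Finally, the forms in $\cF$ span $L^*$. So the space of balanced vectors has codimension $|\cF|-r=\sum_hk_h$, by \eqref{count}. It is defined by $\sum_h(m_h-1)$ equations. Hence equality holds in \eqref{atmost} for every $h$.
\end{proof}

Let $\Gamma$ be the bipartite graph with node set $\cF\sqcup\cH$ in which $\ell$ is joined to $h$ when $\ell$ lies in a block of $h$. For $v\in V$, let $\Gamma_v$ be the subgraph induced on the forms which take the value $1$ at $v$. Each $h$ is the sum of any one of its blocks, and all these forms are binary. This has two consequences:
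\begin{itemize}
\item if $\ell\in\cF$ lies in $\Gamma_v$, then so do all its neighbours in $\Gamma$;
\item if $h\in\cH$ lies in $\Gamma_v$, then $\Gamma_v$ contains exactly one element of each block of $h$. So $h$ has degree $k_h+1\ge2$ in $\Gamma_v$.
\end{itemize}

\begin{prop}\label{tree}
For every $v\in V$, the graph $\Gamma_v$ is a tree.
\end{prop}

\begin{proof}
Let $D$ be a connected component of $\Gamma_v$. The indicator vector of $D\cap\cF$ is nonzero and balanced. By Proposition \ref{balanced} it equals $(\ell(x))_{\ell\in\cF}$ for a nonzero $x\in C$. This point lies on every facet containing $v$, so it is a positive multiple of $v$. Hence $D$ contains all the nodes of $\Gamma_v$ in $\cF$, and $\Gamma_v$ is connected.

The number of nodes of $\Gamma_v$ minus the number of its edges is
\begin{equation*}
\sum_{\ell\in\cF}\ell(v)+\sum_{h\in\cH}h(v)-\sum_{h\in\cH}(k_h+1)h(v)=\sigma(v)=1 . \qedhere
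\end{equation*}
\end{proof}

If $h(v)=1$, then deleting $h$ from $\Gamma_v$ leaves $k_h+1$ components, one for each block of $h$. We call them the \emph{branches} of $\Gamma_v$ at $h$. Branches can be exchanged between vertices.

\begin{prop}\label{graft}
Let $B$ be a block of $h\in\cH$, and let $v,v'\in V$ satisfy $h(v)=h(v')=1$. Let $A$ be the set of nodes of $\Gamma_v$ outside the branch at $h$ belonging to $B$. Let $A'$ be the set of nodes in the branch of $\Gamma_{v'}$ at $h$ belonging to $B$. Then $A$ and $A'$ are disjoint, and $A\cup A'$ is the node set of $\Gamma_{v''}$ for some $v''\in V$.
\end{prop}

\begin{proof}
Let $b$ be the sum of the indicator functions of $A$ and $A'$ on $\cF\sqcup\cH$. Thus $b$ is the indicator function of $\{h\}$ plus those of $k_h+1$ branches, one for each block of $h$.

Let $D$ be one of these branches, and let $h'\in\cH$ be different from $h$. Then $D$ contains exactly one element of each block of $h'$ if $h'\in D$, and none otherwise. Also, $D$ contains one element of its own block of $h$, and none of the other blocks of $h$. It follows that, for every $h'\in\cH$ including $h$, the sum of $b$ over each block of $h'$ equals $b_{h'}$. By Proposition \ref{balanced} there is $x\in C$ with $\ell(x)=b_\ell$ for $\ell\in\cF$, and then $h'(x)=b_{h'}$ for $h'\in\cH$.

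Each branch $D$ is a tree in which every node $h'\in\cH$ has degree $k_{h'}+1$. Counting nodes and edges gives
\begin{equation*}
|D\cap\cF|-\sum_{h'\in D\cap\cH}k_{h'}=1 .
\end{equation*}
By \eqref{height}, $\sigma(x)=(k_h+1)-k_h=1$. So $x\in P$. Binary forms take values in $[0,1]$ on $P$, so the integer-valued function $b$ takes only the values $0$ and $1$. In particular $A\cap A'=\emptyset$.

Write $x$ as a convex combination of vertices with positive coefficients, and let $v''$ be one of these vertices. Every form in $\cF\sqcup\cH$ takes one of the extreme values $0$, $1$ at $x$, so it takes the same value at $v''$.
\end{proof}

\begin{corol}\label{direction}
If $r\ge2$, there are distinct forms $\ell_1,\ell_2\in\cF$ and a vector $e\in L$ such that
\begin{equation*}
\ell_1(e)=1,\qquad \ell_2(e)=-1,\qquad \sigma(e)=0,
\end{equation*}
and $\ell(e)=0$ for all other $\ell\in\cF$.
\end{corol}

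\begin{proof}
If $\cH=\emptyset$, then $\cF$ is a basis of $L^*$ with sum $\sigma$, and any two of its elements will do. Assume $\cH\ne\emptyset$. Among all paths in all the trees $\Gamma_v$, choose a longest one, and let $\Gamma_v$ contain it. It has at least three nodes. Its ends are leaves, so they lie in $\cF$. Let its last two nodes be $h$ and $\ell_1$, and let $B$ be the block of $h$ containing $\ell_1$.

We claim that $h$ is the only neighbour in $\Gamma$ of any $\ell'\in B$. Suppose that $\ell'$ has another neighbour $h'$. Choose $v'\in V$ with $\ell'(v')=1$. Then $h(v')=1$, and Proposition \ref{graft} applies. The chosen path with its last node removed lies in $A$, while $\ell'$ and $h'$ lie in $A'$. So the truncated path followed by $\ell'$ and $h'$ is a longer path in $\Gamma_{v''}$, a contradiction.

Choose $\ell_2\in B$ different from $\ell_1$. By the claim, and because the blocks of $h$ are disjoint, $B$ is the only block containing $\ell_1$ or $\ell_2$. Consider the vector with entries $1$ at $\ell_1$, $-1$ at $\ell_2$ and $0$ elsewhere. Its sum over every block is zero. By Proposition \ref{balanced} it equals $(\ell(e))_{\ell\in\cF}$ for some $e\in L$. Then $h'(e)=0$ for all $h'\in\cH$, and \eqref{height} gives $\sigma(e)=0$.
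\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is clear that (a) implies (b).

Assume (b). By Proposition \ref{horn} the cone over $P$ is split, and its form $\sigma$ is $x_0$. To obtain (c), we show by induction on $r$ that the polytope $P=C\cap\{\sigma=1\}$ of any split cone of dimension $r$ is affinely isomorphic to a binary tower. For $r=1$ it is a point.

Let $r\ge2$, and take $\ell_1$, $\ell_2$, $e$ as in Corollary \ref{direction}. Let $P'$ be the facet $P\cap\{\ell_1=0\}$. By Proposition \ref{heredity} and induction, $P'$ is affinely isomorphic to a binary tower. The function $s=\ell_2|_{P'}$ is nonzero, and its values at the vertices are $0$ or $1$. Every point $x$ of the hyperplane $\sigma=1$ can be written uniquely as $x=x'+ye$ with $\sigma(x')=1$ and $\ell_1(x')=0$. We then have
\begin{equation*}
\ell_1(x)=y,\qquad \ell_2(x)=\ell_2(x')-y,
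\end{equation*}
and $\ell(x)=\ell(x')$ for the remaining $\ell\in\cF$. So $x\in P$ if and only if $x'\in P'$ and $0\le y\le s(x')$. This says that $P\cong W(P',s)$, and (c) follows.

Next we show that (c) implies (a). Both coordinate systems are preserved by affine isomorphisms. By \eqref{gibbs}, it suffices to prove that for a binary tower, $v\mapsto\log w_v(p)$ is the restriction of an affine function for each interior point $p$. This is trivial for a point. Suppose that it holds for $P'$, and let $P=W(P',s)$. The vertices of $P$ are the points $(v,\varepsilon)$, where $v$ is a vertex of $P'$ and $\varepsilon\in\{0,s(v)\}$. We mark the functions attached to $P'$ by a prime.

Consider the linear form $\xi(x)+\eta y$ on $P$, and let $(p,y)$ be an interior point. If $\eta>0$, the form attains its minimum at $(v,0)$, where $v$ minimizes $\xi$ on $P'$. These forms contribute
\begin{equation*}
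\int_0^\infty\!\!\int_{T_v^\vee}e^{-\xi(p-v)-\eta y}\,d\xi\,d\eta=\frac{\omega'_v(p)}{y}
\end{equation*}
to $\omega_{(v,0)}(p,y)$. If $\eta<0$, the minimum is attained at $(v,s(v))$, where $v$ minimizes $\xi'=\xi+\eta\,ds$ on $P'$. These forms contribute
\begin{equation*}
\int_{-\infty}^0\int_{T_v^\vee}e^{-\xi'(p-v)+\eta(s(p)-y)}\,d\xi'\,d\eta=\frac{\omega'_v(p)}{s(p)-y}
\end{equation*}
to $\omega_{(v,s(v))}(p,y)$. Adding all the contributions, we get
\begin{equation*}
\omega_P(p,y)=\omega_{P'}(p)\,\frac{s(p)}{y\,(s(p)-y)} .
\end{equation*}
The two contributions of $v$ go to different vertices of $P$ when $s(v)=1$, and to the same vertex when $s(v)=0$. In both cases
\begin{equation*}
w_{(v,\varepsilon)}(p,y)=w'_v(p)\,\Big(\frac{y}{s(p)}\Big)^{\varepsilon}\Big(1-\frac{y}{s(p)}\Big)^{s(v)-\varepsilon}.
\end{equation*}
The logarithm of the right hand side is affine in $(v,\varepsilon)$, which proves (a).

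It remains to treat simple polytopes. A simplex is a binary tower, and so is a product of binary towers. Conversely, let $P$ be simple and satisfy (b). For a ray $G$ of the cone $C$ over $P$, the cone $C/G$ is simplicial, so $\varphi_{C/G}$ has constant numerator. By \eqref{quotient}, no element of $\cH$ vanishes at a vertex. Hence $\cH\subset\{\sigma\}$.

If $\cH=\emptyset$, then $P$ is a simplex by \eqref{count}. Otherwise \eqref{height} reads $\sum_{\ell\in\cF}\ell=(k_\sigma+1)\sigma$. The $k_\sigma+1$ disjoint blocks of $\sigma$ already have this sum. Since the facet forms are positive on the interior of $P$, these blocks partition $\cF$. By Proposition \ref{balanced}, the facet forms identify $P$ with the set of nonnegative vectors in $\Rbb^\cF$ having sum $1$ on each block. This is a product of simplices.
\end{proof}

\begin{remark}
If (b) holds for a prior $(c_v)$, then (a) and \eqref{gibbs} show that $v\mapsto\log c_v$ is the restriction of an affine function. Such a prior defines the ordinary Gibbs coordinates.
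\end{remark}

\begin{example}\label{chordal}
The stable set polytope of a graph on $\{1,\dots,n\}$ is the convex hull of the indicator vectors of its stable sets. If the graph is chordal, its nodes can be numbered so that the earlier neighbours of each node $j$ form a clique $K_j$. The polytope is then the binary tower
\begin{equation*}
0\le x_j\le 1-\sum_{i\in K_j}x_i\qquad(j=1,\dots,n).
\end{equation*}

If the graph is not chordal, the polytope has as a face the stable set polytope of a cycle of length at least four. The inequalities $x_i\ge0$ and $x_i+x_{i+1}\le1$ define facets of this face, and every nonzero vector fails to be parallel to at least three of them. By Corollary \ref{direction} the cone over this face is not split. By Propositions \ref{heredity} and \ref{horn}, identity \eqref{formula} fails for the stable set polytope of the graph.
\end{example}

The entropy condition enters the proof of (c) only once, in Proposition \ref{horn}, where it makes the characteristic function factor into binary forms. The exponents of this factorization are then counted in two ways. By \eqref{count} they give the number of linear relations among the facets. By \eqref{height} they give the Euler characteristic of each graph $\Gamma_v$. The first count makes these graphs connected, the second makes them trees, and the end of a longest path supplies the direction in which the tower can be taken apart.

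\end{document}
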